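\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title[Vanishing of Jacobi forms of weight one]{A short proof of the vanishing theorems for Jacobi forms of weight one on \texorpdfstring{$\Gamma_0(N)$}{Gamma0(N)}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $J_{1,m}(N)$ for the space of holomorphic Jacobi forms of weight one, index $m$ and level $N$. In 2024, Li and Wang classified the levels $N$ at which this space vanishes for every $m$, and those at which it vanishes for every $m$ coprime to $N$. Their proof depends on a long case-by-case computation of local invariants of Weil representations. We give a short proof of both classifications, in which this computation is replaced by one integrality lemma at one ramified prime of an imaginary quadratic field. The same approach yields a single dimension formula that covers all the cases of their dimension theorems.
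\end{abstract}

\maketitle

\section{Introduction}
Since the monograph of Eichler and Zagier \cite{EZ85}, Jacobi forms have been a standard link between elliptic modular forms, forms of half-integral weight and Siegel modular forms. The smallest integral weight of a non-constant holomorphic Jacobi form is one. Whether forms of this weight exist matters for Siegel modular forms of weight one \cite{IS07} and for umbral moonshine \cite{CDH18}.

Let $m$ and $N$ be positive integers, and put $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $\zeta=e(z)$. A matrix $A=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\ZZ)$ acts on functions on $\HH\times\CC$ by
$$
(\phi|A)(\tau,z)=\frac{1}{c\tau+d}\,e\Big(-\frac{mcz^2}{c\tau+d}\Big)\,\phi\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big).
$$
The space $J_{1,m}(N)$ of \emph{Jacobi forms of weight one} and index $m$ on $\Gamma_0(N)$ consists of the holomorphic functions $\phi$ that are fixed by $\Gamma_0(N)$, satisfy
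\begin{equation}\label{eq:elliptic}
e\big(m(k^2\tau+2kz)\big)\,\phi(\tau,z+k\tau+l)=\phi(\tau,z),\qquad k,l\in\ZZ,
\end{equation}
and are such that each $\phi|A$ with $A\in\SL_2(\ZZ)$ involves only monomials $q^n\zeta^r$ with $4mn\geq r^2$.

Skoruppa showed in his thesis \cite{Sko85} of 1985 that there are no such forms of level one. Ibukiyama and Skoruppa (\cite{IS07} and its correction) extended this to squarefree levels coprime to the index. In 2018, Cheng, Duncan and Harvey \cite{CDH18} exhibited non-zero forms, for instance in $J_{1,8}(32)$ and $J_{1,9}(9)$, and proved further vanishing results. In 2024, Li and Wang \cite{LW24} found the optimal statements, which are the two theorems below. Our purpose is to give a short proof of them.

\begin{theorem}[Li--Wang; Theorem \ref{th:all}]\label{MTH1}
The space $J_{1,m}(N)$ vanishes for all $m\geq1$ if and only if $2^5\nmid N$ and $p^2\nmid N$ for every prime $p\equiv3\bmod4$.
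\end{theorem}

\begin{theorem}[Li--Wang; Theorem \ref{th:coprime}]\label{MTH2}
The space $J_{1,m}(N)$ vanishes for all $m\geq1$ coprime to $N$ if and only if $2^6\nmid N$ and $p^3\nmid N$ for every prime $p\equiv3\bmod4$.
\end{theorem}

Li and Wang also computed $\dim J_{1,m}(N)$ when $m$ is squarefree or coprime to $N$ \cite[Theorems 7.1 and 7.2]{LW24}. We obtain one formula that covers both cases. Throughout, $D$ is a negative fundamental discriminant, $\chi_D=\big(\frac{D}{\cdot}\big)$ is its Kronecker character, and $v_p$ is the $p$-adic valuation.

\begin{theorem}[Section \ref{sec:dimension}]\label{MTH3}
Assume that $p^2\nmid m$ for every prime $p\mid N$. For a prime $p$, write $\mu=v_p(m)$, $\nu=v_p(N)$, $\delta=v_p(D)$, and for $\epsilon=\pm1$ put
$$
\kappa_p(D)=\max\Big\{0,\Big\lfloor\frac{\mu+\nu-3\delta}{2}\Big\rfloor+1\Big\},\qquad
\lambda_p(\epsilon)=\Big\lfloor\frac{\mu+\nu}{2}\Big\rfloor-\Big\lfloor\frac{\mu}{2}\Big\rfloor+\sum_{j=0}^{\mu}\epsilon^j .
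$$
Then
$$
\dim J_{1,m}(N)=\frac12\sum_{D\mid N}\ \prod_{p\mid D}\kappa_p(D)\cdot\Big(\prod_{p\nmid D}\lambda_p\big(\chi_D(p)\big)-\prod_{p\nmid D}\lambda_p(-1)\Big).
$$
\end{theorem}

Let us outline the argument. Like \cite{CDH18, LW24}, we start from Skoruppa's idea \cite{Sko85, Sko08} of applying the Serre--Stark theorem \cite{SS77} to the theta decomposition. In \cite{LW24} this leads to tensor products of two Weil representations of rank one. Their local invariants are determined in seventeen lemmas, by decompositions into irreducible representations, explicit projections and inductions on the exponents, with a separate treatment of the prime $2$. We know of no other proof of Theorems \ref{MTH1} and \ref{MTH2}.

Here we keep the two factors together, as the norm form of $\QQ(\sqrt D)$. A Jacobi form then corresponds to periodic functions $f$ on such fields, and modularity says that $f(ax)=\chi_D(a)f(x)$ and that $f$ and its Fourier transform have restricted supports. Since $\chi_D$ is odd, its component at some prime $p$ is odd, and so $f$ is odd at $p$. This prime is ramified, so at $p$ the norm controls the trace. It follows that the two support conditions force $f$ to be even at $p$, unless $v_p(N)>v_p(4D)$. This inequality produces the levels $p^2$ and $2^5$ at once, and a second estimate gains one more power of $p$ when $p\nmid m$. No space of invariants has to be computed, and the prime $2$ needs no separate argument. A single construction shows that all four bounds are sharp.

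Two of our devices have counterparts in \cite{LW24}: the local sign of $-I$ occurs in Lemmas 4.6 and 4.7 there, and upper and lower unipotent matrices drive the inductions in Lemmas 4.14 and 4.16. The simplification comes from combining them through Lemma \ref{lem:key} below. We use no result of \cite{LW24} or \cite{CDH18}. The only facts on modular forms that we quote are the theta decomposition and the Serre--Stark theorem.

The plan of the paper is the following. Section \ref{sec:theta} recalls the transformation law of binary theta series, and Section \ref{sec:Jacobi} describes $J_{1,m}(N)$ in terms of them. Section \ref{sec:local} contains the local argument and Section \ref{sec:existence} the examples. Theorems \ref{MTH1} and \ref{MTH2} are deduced in Section \ref{sec:vanishing}. Section \ref{sec:dimension}, on which they do not depend, proves Theorem \ref{MTH3}.

\section{Binary lattices and theta series}\label{sec:theta}
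In this section we fix notation and recall a classical transformation formula. Fix the index $m$. Let $K=\QQ(\sqrt D)\subset\CC$, with ring of integers $\OO$ and trace $\tr x=x+\bar x$. For $x=(r+s\sqrt D)/2$ and $y=(r'+s'\sqrt D)/2$ in $K$ we put
\begin{equation}\label{eq:QB}
Q(x)=\frac{x\bar x}{m}=\frac{r^2-Ds^2}{4m},\qquad B(x,y)=\frac{\tr(x\bar y)}{m}=\frac{rr'-Dss'}{2m}.
\end{equation}
Thus $B$ is the bilinear form of $Q$, and $Q(m)=m$, $B(x,m)=\tr x$. The dual of a lattice $L\subset K$ with respect to $B$ is denoted by $L'$. Since $\sqrt D$ generates the different of $K$,
\begin{equation}\label{eq:dual}
(\alpha\OO)'=\frac{m}{\bar\alpha\sqrt D}\,\OO,\qquad \alpha\in K^\times.
\end{equation}

Let $L$ be \emph{even}, that is, $Q(L)\subset\ZZ$. We call a positive integer $M$ \emph{a level} of $L$ if $D\mid M$ and $MQ(L')\subset\ZZ$. Then $MB(L',L')\subset\ZZ$, and hence $ML'\subset L$. For $\gamma\in L'/L$ and $f:L'/L\to\CC$ we define
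$$
\theta_\gamma=\sum_{x\in\gamma+L}q^{Q(x)}\zeta^{\tr x},\qquad
\Theta(f)=\sum_{\gamma\in L'/L}f(\gamma)\theta_\gamma,\qquad
\hat f(y)=\frac{-i}{\sqrt{|L'/L|}}\sum_{x\in L'/L}f(x)e\big(-B(x,y)\big).
$$
Let $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. Then
\begin{equation}\label{eq:TS}
\theta_\gamma|T=e\big(Q(\gamma)\big)\theta_\gamma,\qquad \Theta(f)|S=\Theta(\hat f),
\end{equation}
the second identity being Poisson summation.

If $m\in L$, then $\tr L'\subset\ZZ$, and the substitution $x\mapsto x+km$ shows that $\theta_\gamma$ satisfies \eqref{eq:elliptic}. Moreover $4mQ(x)\geq(\tr x)^2$, and the span of the $\theta_\gamma$ is stable under $\SL_2(\ZZ)$ by \eqref{eq:TS}. So for $m\in L$, the series $\Theta(f)$ lies in $J_{1,m}(N)$ as soon as it is fixed by $\Gamma_0(N)$.

The next formula goes back to Hecke \cite{Hec26} and Schoeneberg \cite{Sch39}. We include the classical proof, which is not affected by the variable $z$.

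\begin{lemma}\label{lem:Hecke}
Let $M$ be a level of $L$ and $A=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(M)$. Then
$\theta_\gamma|A=\chi_D(a)\,e\big(abQ(\gamma)\big)\,\theta_{a\gamma}$.
\end{lemma}

\begin{proof}
The formula is clear for $c=0$, and it holds for $A$ if and only if it holds for $AT$. By Dirichlet's theorem we may therefore assume that $d$ is an odd prime. Write $AS\tau=\frac bd-\frac1{d(d\tau-c)}$, split $\gamma+L$ into cosets of $dL$, and apply \eqref{eq:TS} to the lattice $dL$. This gives
$$
\theta_\gamma|AS=\frac{-i}{d\sqrt{|L'/L|}}\sum_{y\in L'}q^{Q(y)}\zeta^{\tr y}\sum_{x\in(\gamma+L)/dL}e\Big(\frac{bQ(x)-B(x,y)-cQ(y)}{d}\Big).
$$
As $M\mid c$ and $ad=1+bc$, we may substitute $x=ad\gamma-cy+u$ with $u\in L/dL$, and the argument of $e$ becomes $abQ(\gamma)-B(a\gamma,y)+bQ(u)/d$ modulo $\ZZ$. The discriminant $-|L'/L|$ of $Q|_L$ is prime to $d$ and equals $D$ times a rational square. After diagonalizing $Q$ modulo $d$, the sum $\sum_u e(bQ(u)/d)$ is a product of two quadratic Gauss sums, with value $\chi_D(d)d=\chi_D(a)d$. Hence $\theta_\gamma|AS=\chi_D(a)e(abQ(\gamma))\,\theta_{a\gamma}|S$.
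\end{proof}

\section{Jacobi forms as binary theta series}\label{sec:Jacobi}
In this section we put Skoruppa's description of Jacobi forms of weight one (cf.\ \cite[Theorem 8]{Sko08}) into the shape that we need. It rests on two known facts.

First, every $\phi\in J_{1,m}(N)$ has a theta decomposition
$$
\phi=\sum_{\rho\bmod 2m}h_\rho(\tau)\,\theta_{m,\rho}(\tau,z),\qquad \theta_{m,\rho}=\sum_{r\equiv\rho\bmod 2m}q^{r^2/4m}\zeta^r,
$$
in which the $h_\rho$ are holomorphic modular forms of weight $1/2$ on $\Gamma(4mN)$, with the usual theta multiplier (see \cite[\S5]{EZ85} and \cite[Section 4]{Sko08}). Second, the Serre--Stark theorem \cite[Theorem A]{SS77} says that every holomorphic modular form of weight $1/2$ on a group $\Gamma_1(4l)$ is a linear combination of series
\begin{equation}\label{eq:unary}
\sum_{n\in\ZZ}\psi(n)q^{tn^2},
\end{equation}
where $\psi$ is an even Dirichlet character and $t$ is a positive integer. It applies to $h_\rho(4mN\tau)$. So each $h_\rho$ is a linear combination of series \eqref{eq:unary} with $t\in\QQ_{>0}$.

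Let $R$ be a positive multiple of $N$. For each $D$ we use the even lattice
$$
L_D=\ZZ m+\ZZ mR\sqrt D,\qquad L_D'=\big\{(r+s\sqrt D)/2:\ r\in\ZZ,\ DRs\in\ZZ\big\},
$$
with the level $M_D=4m|D|R^2$. Let $W_D$ be the space of functions $f:L_D'/L_D\to\CC$ such that
\begin{itemize}
\item[(a)] $f(x)=0$ unless $Q(x)\in\ZZ$;
\item[(b)] $\hat f(y)=0$ unless $NQ(y)\in\ZZ$;
\item[(c)] $f(ax)=\chi_D(a)f(x)$ for all integers $a$ coprime to $M_D$.
\end{itemize}
We call $f$ \emph{symmetric} if $f(\bar x)=f(x)$, and write $W_D^+$ for the space of symmetric elements of $W_D$.

\begin{proposition}\label{prop:iso}
For a suitable $R$, the map $(f_D)_D\mapsto\sum_D\Theta(f_D)$ is an isomorphism
$$
\bigoplus_D W_D^+\cong J_{1,m}(N).
$$
\end{proposition}

\begin{proof}
Given $t\in\QQ_{>0}$, write $4mt=-Du^2$ with $u\in\QQ_{>0}$. The product of \eqref{eq:unary} and $\theta_{m,\rho}$ is the sum of $\psi(n)q^{Q(x)}\zeta^{\tr x}$ over all $x=(r+un\sqrt D)/2$ with $n\in\ZZ$ and $r\equiv\rho\bmod 2m$. It equals $\Theta(f)$ for a symmetric function $f$ on $L_D'/L_D$, provided that $DRu\in\ZZ$ and that $2mR/u$ is a multiple of the modulus of $\psi$. As $J_{1,m}(N)$ is finite-dimensional, we can fix $R$ so that every $\phi\in J_{1,m}(N)$ is a finite sum
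\begin{equation}\label{eq:sum}
\phi=\sum_D\Theta(f_D),\qquad f_D\text{ symmetric}.
\end{equation}

The monomial $q^{Q(x)}\zeta^{\tr x}$ determines the pair $\{x,\bar x\}\subset\CC$, and it determines $D$ if $x\notin\QQ$. Hence for $x\in L_D'\setminus\QQ$ its coefficient in a sum of type \eqref{eq:sum} is $2f_D(x)$. Every coset of $L_D$ contains such an $x$, so the $f_D$ are determined by the sum.

Now let $\phi\in J_{1,m}(N)$. Since $\phi$ has period $1$ in $\tau$, the formula for the coefficients gives (a). The $\hat f_D$ are symmetric and $\phi|S=\sum_D\Theta(\hat f_D)$ has period $N$, which gives (b) in the same way. Let $M$ be a common multiple of $N$ and of the $M_D$ occurring in \eqref{eq:sum}. Each unit modulo such an $M_D$ is represented by the upper left entry $a$ of some $A\in\Gamma_0(M)$. By (a) and Lemma \ref{lem:Hecke}, the identity $\phi|A=\phi$ gives (c).

Conversely, let $f\in W_D$. Then $\Theta(f)$ is fixed by $T$, by $U=ST^{-N}S^{-1}=\begin{psmallmatrix}1&0\\N&1\end{psmallmatrix}$ and, by Lemma \ref{lem:Hecke}, by $\Gamma_0(M_D)$. These generate $\Gamma_0(N)$: for $A\in\Gamma_0(N)$, some $T^kA$ has upper left entry coprime to $M_D$, and then some $U^lT^kA$ lies in $\Gamma_0(M_D)$. Thus $\Theta(f)\in J_{1,m}(N)$.
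\end{proof}

\section{The local obstruction}\label{sec:local}
In this section we show that $W_D=0$ unless $N$ is sufficiently divisible by a certain prime factor of $D$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $p$ be a prime dividing $D$. Assume that
\begin{enumerate}
\item $v_p(N)\leq v_p(4D)$, or
\item $v_p(N)\leq v_p(4D)+1$ and $p\nmid m$.
\end{enumerate}
If $x,y\in L_D'$ satisfy $Q(x)\in\ZZ$ and $NQ(y)\in\ZZ$, then $2B(x,y)$ is $p$-integral.
\end{lemma}

\begin{proof}
(1) The norm of $\alpha=2\sqrt D\,x\bar y/m$ is $4|D|Q(x)Q(y)$, which is $p$-integral. Only one prime of $K$ lies above $p$, so $\alpha$ itself is integral at $p$. Since $\tr(\OO/\sqrt D)=\ZZ$, the number $2B(x,y)=\tr(\alpha/\sqrt D)$ is $p$-integral.

(2) We use the coordinates in \eqref{eq:QB}, where now $r,r'\in\ZZ$. The trace and norm of $x$ are integers, so $x\in\OO$ and $s\in\ZZ$. The square $(Ds')^2=Dr'^2-4DmQ(y)$ has valuation at least $-1$, so $Ds'$ is $p$-integral. Hence so is $2B(x,y)=(rr'-Dss')/m$.
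\end{proof}

We factor $\chi_D=\prod_p\chi_{D,p}$, where $\chi_{D,p}$ has conductor $p^{v_p(D)}$. For odd $p\mid D$, the character $\chi_{D,p}$ is the Legendre symbol modulo $p$.

\begin{proposition}\label{prop:obstruction}
Suppose that $W_D\neq0$, and let $p$ be a prime with $\chi_{D,p}(-1)=-1$. Then $v_p(N)\geq v_p(4D)+1$. If $p\nmid m$, then $v_p(N)\geq v_p(4D)+2$.
\end{proposition}

\begin{proof}
Suppose not. Then Lemma \ref{lem:key} applies to $p$. Choose an integer $a$ that is congruent to $-1$ modulo the $p$-part of $M_D$ and to $1$ modulo the prime-to-$p$ part. Then $\chi_D(a)=-1$.

Let $x,y\in L_D'$ with $Q(x)\in\ZZ$ and $NQ(y)\in\ZZ$. Since $M_DB(x,y)\in\ZZ$, the number
$$
(a-1)B(x,y)=(a+1)B(x,y)-2B(x,y)
$$
is an integer: the left side is integral away from $p$, and the right side is integral at $p$. Now let $f\in W_D$ and substitute $ax$ for $x$ in the definition of $\hat f(y)$. By (a) and (c),
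$$
\sum_xf(x)e\big(-B(x,y)\big)=\sum_xf(ax)e\big(-aB(x,y)\big)=-\sum_xf(x)e\big(-B(x,y)\big).
$$
So $\hat f(y)=0$ whenever $NQ(y)\in\ZZ$. By (b) we get $\hat f=0$, and hence $f=0$. This contradicts $W_D\neq0$.
\end{proof}

\section{Existence of Jacobi forms of weight one}\label{sec:existence}
In this section we construct the forms which show that the bounds in Theorems \ref{MTH1} and \ref{MTH2} are attained. The cases that we need were found in \cite[Section 1]{CDH18} and \cite[Section 5]{LW24}. Here they all come from one series.

\begin{lemma}\label{lem:construction}
Let $L\subset K$ be an even lattice containing $m$, and let $M$ be a level of $L$. Let $\gamma\in L'$ have order $|D|$ in $L'/L$ and satisfy $Q(\gamma)\in\ZZ$. If $\bar\gamma=\gamma$ or $\bar\gamma\notin\ZZ\gamma+L$, then
$$
\sum_{j\bmod D}\chi_D(j)\,\theta_{j\gamma}
$$
is a non-zero element of $J_{1,m}(M)$.
\end{lemma}

\begin{proof}
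By Lemma \ref{lem:Hecke}, a matrix in $\Gamma_0(M)$ sends the term with index $j$ to the term with index $aj$. So the sum lies in $J_{1,m}(M)$. Only $\gamma$ and $\bar\gamma$ can contribute to the coefficient of $q^{Q(\gamma)}\zeta^{\tr\gamma}$, and by the hypothesis on $\bar\gamma$ this coefficient is $1$.
\end{proof}

\begin{proposition}\label{prop:examples}
The following spaces are non-zero:
\begin{enumerate}
\item $J_{1,p^2}(p^2)$ for every prime $p\equiv3\bmod4$;
\item $J_{1,8}(32)$;
\item $J_{1,m}(|D|^3)$ for every $D$ and every odd prime $m$ with $\chi_D(m)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:construction} to the following data.

(1) Take $D=-p$, $m=p^2$, $L=p\sqrt{-p}\,\OO$ and $\gamma=p=\bar\gamma$. By \eqref{eq:dual} we have $L'=\OO$, so $p^2$ is a level.

(2) Take $D=-4$, $m=8$, $L=8\OO$ and $\gamma=2+2i$. By \eqref{eq:dual} we have $L'=\frac12\OO$, so $32$ is a level. The real and imaginary parts of an element of $\ZZ\gamma+L$ are congruent modulo $8$, so $\bar\gamma\notin\ZZ\gamma+L$.

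(3) Choose $t\in\ZZ$ with $t^2\equiv D\bmod 4m$, and take $\gamma=(t+\sqrt D)/2$ and $L=\ZZ m+\ZZ D\gamma$. The form $Q(um+v\gamma)=mu^2+tuv+Q(\gamma)v^2$ is integral of discriminant $D$. Hence $L$ is even of determinant $|D|^3$, and $\gamma\in L'$. The adjugate of an even $2\times2$ Gram matrix is even, so $|D|^3$ is a level. Finally $m\nmid t$, so $\bar\gamma=t-\gamma\notin\ZZ m+\ZZ\gamma$.
\end{proof}

\section{Vanishing of Jacobi forms of weight one}\label{sec:vanishing}
In this section we deduce Theorems \ref{MTH1} and \ref{MTH2}, stated in contrapositive form. Note that $J_{1,m}(M)\subset J_{1,m}(N)$ whenever $M\mid N$.

\begin{theorem}\label{th:all}
There is an $m\geq1$ with $J_{1,m}(N)\neq0$ if and only if $N$ is divisible by $2^5$ or by the square of a prime $p\equiv3\bmod4$.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:examples} (1) and (2). Conversely, let $J_{1,m}(N)\neq0$. By Proposition \ref{prop:iso}, some $W_D$ is non-zero. Since $\chi_D(-1)=-1$, there is a prime $p\mid D$ with $\chi_{D,p}(-1)=-1$. Either $p\equiv3\bmod4$ and $v_p(4D)=1$, or $p=2$ and $v_p(4D)\geq4$. Proposition \ref{prop:obstruction} gives $p^2\mid N$ in the first case and $2^5\mid N$ in the second.
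\end{proof}

\begin{theorem}\label{th:coprime}
There is an $m\geq1$ coprime to $N$ with $J_{1,m}(N)\neq0$ if and only if $N$ is divisible by $2^6$ or by the cube of a prime $p\equiv3\bmod4$.
\end{theorem}

\begin{proof}
For sufficiency, apply Proposition \ref{prop:examples} (3) with $D=-4$ or $D=-p$, and with an odd prime $m\equiv1\bmod D$ that does not divide $N$. Conversely, let $J_{1,m}(N)\neq0$ with $\gcd(m,N)=1$. The prime $p$ in the previous proof divides $N$, so $p\nmid m$. The second assertion of Proposition \ref{prop:obstruction} then gives $p^3\mid N$ if $p\equiv3\bmod4$, and $2^6\mid N$ if $p=2$.
\end{proof}

\section{Dimension formula}\label{sec:dimension}
In this section we prove Theorem \ref{MTH3}, whose hypothesis and notation we keep. A subscript $p$ on $K$, $\OO$ or $L=L_D$ denotes the tensor product with $\ZZ_p$, and we regard $\QQ_p/\ZZ_p$ as a subgroup of $\QQ/\ZZ$.

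The group $L'/L$ is the orthogonal sum of the groups $L_p'/L_p$, and each of the conditions (a), (b), (c) defines a tensor product of local subspaces. Hence $W_D=\bigotimes_pW_{D,p}$. Here $W_{D,p}$ consists of the functions $f$ on $L_p'/L_p$ such that $f(ax)=\chi_{D,p}(a)f(x)$ for $a\in\ZZ_p^\times$, and such that $f$ and $\hat f$ are supported, respectively, on
$$
X=\{x\in\OO_p:\ v_p(x\bar x)\geq\mu\}\quad\text{and}\quad Y=\{y\in K_p:\ \tr y\in\ZZ_p,\ v_p(y\bar y)\geq\mu-\nu\}.
$$
Both sets lie in $L_p'$ because $N\mid R$. When $Y$ is a lattice, the condition on $\hat f$ says that $f$ is invariant under translation by the dual lattice $Y'$. By \eqref{eq:dual} and $\tr y=B(y,m)$,
\begin{equation}\label{eq:Ydual}
\{y\in\alpha\OO_p:\ \tr y\in\ZZ_p\}'=m\ZZ_p+\frac{m}{\bar\alpha\sqrt D}\,\OO_p,\qquad\alpha\in K_p^\times.
\end{equation}
Let $\iota$ be the involution of $W_D$, or of $W_{D,p}$, induced by $x\mapsto\bar x$.

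\begin{lemma}\label{lem:ramified}
Let $p\mid D$. If $\nu<\delta$, then $W_{D,p}=0$. Otherwise $\dim W_{D,p}=\kappa_p(D)$, and $\iota$ acts on $W_{D,p}$ as the scalar $\chi_{D,p}(-1)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $K_p$. Then $X=\pi^\mu\OO_p$, and $Y'=m\ZZ_p+\pi^{\mu+\nu-\delta}\OO_p$ by \eqref{eq:Ydual}. If $\nu<\delta$, then $Y'$ is not contained in the group $X$, so $W_{D,p}=0$. Otherwise $p\mid N$, so $\mu\leq1$ and
$$
X=m\ZZ_p+\pi\ZZ_p,\qquad Y'=m\ZZ_p+p^k\pi\ZZ_p,\qquad k=\lfloor(\mu+\nu-\delta)/2\rfloor.
$$
Thus $X/Y'$ is cyclic of order $p^k$. Conjugation acts on it as $-1$, because $\pi+\bar\pi\in p\ZZ_p$. For $0\leq j\leq k$, the elements of order $p^j$ form one $\ZZ_p^\times$-orbit. This orbit carries a non-zero function transforming by $\chi_{D,p}$ exactly when $j\geq\delta$. There are $\max\{0,k-\delta+1\}=\kappa_p(D)$ such $j$.
\end{proof}

\begin{lemma}\label{lem:unramified}
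Let $p\nmid D$. Then $\dim W_{D,p}=\lambda_p(\chi_D(p))$, and the trace of $\iota$ on $W_{D,p}$ is $\lambda_p(-1)$.
\end{lemma}

\begin{proof}
Here $\chi_{D,p}$ is trivial. If $p$ splits, we identify $K_p$ with $\QQ_p^2$, so that conjugation exchanges the coordinates.

Assume first that $p\mid N$, so that $\mu\leq1\leq\nu$. Put $k=\lfloor(\nu-\mu)/2\rfloor$, and note that $k+1=\lambda_p(-1)$. We have $Y=\{y\in p^{-k}\OO_p:\tr y\in\ZZ_p\}$. In the split case this holds because the two coordinates of a non-integral element with integral trace have equal valuation. By \eqref{eq:Ydual}, $Y'=m(\ZZ_p+p^k\OO_p)$, and the characteristic functions of the $\ZZ_p^\times$-orbits in $X/Y'$ form a basis of $W_{D,p}$. The cyclic group $m\OO_p/Y'$ consists of $k+1$ orbits, each stable under conjugation. We have $X=m\OO_p$ unless $\mu=1$ and $p$ splits. In that case there are two more orbits, given by $\ZZ_p^\times\times p\ZZ_p$ and $p\ZZ_p\times\ZZ_p^\times$, and conjugation exchanges them. This proves the lemma for $p\mid N$.

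Assume now that $p\nmid N$, so that $X=Y$. If $p$ is inert, then $X=p^{\lceil\mu/2\rceil}\OO_p$ and $Y'=p^{\lfloor\mu/2\rfloor}\OO_p$. So the dimension and the trace are both $1$ for even $\mu$, and both $0$ for odd $\mu$.

If $p$ splits, then the lattices $p^j\ZZ_p\times p^{\mu-j}\ZZ_p$ with $0\leq j\leq\mu$ are self-dual and lie in $X$. Their characteristic functions are linearly independent elements of $W_{D,p}$, which $\iota$ permutes by $j\mapsto\mu-j$. It remains to see that $\dim W_{D,p}\leq\mu+1$. This is a case of \cite[Theorem 1]{Sko08}, and the standard partial Fourier transform proves it directly. Since $X=Y\subset\OO_p$, for $f\in W_{D,p}$ both $f$ and $\hat f$ are functions on $\OO_p/m\OO_p=(\ZZ/p^\mu\ZZ)^2$. The function $f$ is determined by
$$
F(x_1,y_1)=\sum_{x_2}f(x_1,x_2)\,e(-x_2y_1/m)=C\sum_{y_2}\hat f(y_1,y_2)\,e(x_1y_2/m),
$$
where $C$ is a non-zero constant. The two support conditions give $F(x_1,y_1+x_1)=F(x_1,y_1)=F(x_1+y_1,y_1)$. So $F$ is constant on each of the $\mu+1$ orbits of $\SL_2(\ZZ)$ in $(\ZZ/p^\mu\ZZ)^2$.
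\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH3}]
By Proposition \ref{prop:iso}, $\dim J_{1,m}(N)$ is the sum over $D$ of
$$
\dim W_D^+=\tfrac12\big(\dim W_D+\operatorname{trace}(\iota\,|\,W_D)\big).
$$
By Lemma \ref{lem:ramified}, only the $D$ dividing $N$ contribute. The dimension and the trace are the products of the local values in Lemmas \ref{lem:ramified} and \ref{lem:unramified}. Since $\prod_{p\mid D}\chi_{D,p}(-1)=-1$, the formula follows.
\end{proof}

For example, let $m=p$ be an odd prime and $N=2^kp^a$. Only $D=-4$ and $D=-8$ can contribute, and we recover the formula
$$
\dim J_{1,p}(2^kp^a)=\frac{1+\chi_{-4}(p)}{2}\max\Big\{0,\Big\lfloor\frac{k-4}{2}\Big\rfloor\Big\}+\frac{1+\chi_{-8}(p)}{2}\max\Big\{0,\Big\lfloor\frac{k-7}{2}\Big\rfloor\Big\}
$$
from the introduction of \cite{LW24}.

\begin{thebibliography}{99}

\bibitem{CDH18}
M.~C.~N. Cheng, J.~F.~R. Duncan and J.~A. Harvey, \emph{Weight one Jacobi forms and umbral moonshine}, J. Phys. A \textbf{51} (2018), 104002; arXiv:1703.03968.

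\bibitem{EZ85}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progress in Mathematics 55, Birkh\"auser, Boston, 1985.

\bibitem{Hec26}
E.~Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1926), 210--242.

\bibitem{IS07}
T.~Ibukiyama and N.-P. Skoruppa, \emph{A vanishing theorem for Siegel modular forms of weight one}, Abh. Math. Sem. Univ. Hamburg \textbf{77} (2007), 229--235. For the corrected statement see \cite[Theorem 1.2]{CDH18}.

\bibitem{LW24}
J.~Li and H.~Wang, \emph{Jacobi forms of weight one on $\Gamma_0(N)$}, arXiv:2410.13208.

\bibitem{Sch39}
B.~Schoeneberg, \emph{Das Verhalten von mehrfachen Thetareihen bei Modulsubstitutionen}, Math. Ann. \textbf{116} (1939), 511--523.

\bibitem{SS77}
J.-P. Serre and H.~M. Stark, \emph{Modular forms of weight $1/2$}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, Berlin, 1977, 27--67.

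\bibitem{Sko85}
N.-P. Skoruppa, \emph{\"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts}, Bonner Math. Schriften 159, Bonn, 1985.

\bibitem{Sko08}
N.-P. Skoruppa, \emph{Jacobi forms of critical weight and Weil representations}, in: Modular forms on Schiermonnikoog, Cambridge Univ. Press, Cambridge, 2008, 239--266; arXiv:0707.0718.

\end{thebibliography}

\end{document}
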